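\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setenumerate{label=(\arabic*)}

\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Kan}{\mathrm{Kan}}
\newcommand{\Nec}{\mathrm{Nec}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
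\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\PC}{PC}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator*{\colim}{colim}

\title{Higher categories with strict interchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the interchange laws of a higher category can be made strict in every finite
dimension. Following Trimble, May and Cheng, we define algebraic $n$-categories by enriching $n$
times with respect to the Cartesian product, composition being parametrized at each stage by a
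cofibrant $A_\infty$-operad. We prove that these objects, with strict functors between them, present
the $\infty$-category of weak $n$-categories if the iteration starts from sets, and that of
$(\infty,n)$-categories if it starts from Kan complexes. As an application, the bases and presheaves
entering the higher Grothendieck construction can be given by strictly associative operations on
Cartesian products. The main tool is a rigidification of Segal categories which preserves finite
products up to isomorphism.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\CC$ be a $2$-category. Its composition law consists of functors
\[
\CC(x,y)\times\CC(y,z)\lra\CC(x,z)
\]
defined on Cartesian products. Written out on $2$-cells, their functoriality is the
\emph{interchange law}
\[
(a\circ_1 b)\circ_0(c\circ_1 d)=(a\circ_0 c)\circ_1(b\circ_0 d).
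\]
Explicit constructions over $\CC$ rely on this. The relative $2$-nerve of Abell\'an Garc\'ia,
Dyckerhoff and Stern \cite{ADS}, for example, computes the Grothendieck construction of a presheaf of
$\infty$-categories on $\CC$ by a short formula involving only composition and action maps of this
shape.

The correspondence between presheaves and fibrations is now available in all dimensions
\cite{Loubaton}. What does not carry over is the elementary description of the base. If one keeps
enriching, one obtains strict $n$-categories, and these miss even the $3$-type of $S^2$
\cite{Simpson98}. The usual remedy, beginning with Gray-categories \cite{GPS}, is to give up the
interchange law. We show that it can be kept.\\

\noindent
{\bf Iterated weak enrichment.}
Let $P$ be an operad in a category $\V$ with finite products. A \emph{$P$-category} $A$ consists of
\begin{enumerate}[label=\arabic*.]
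\item a set of objects,
\item for all objects $x,y$, an object $A(x,y)$ of $\V$,
\item for all $k\ge0$ and objects $x_0,\dots,x_k$, a morphism
\[
P(k)\times A(x_0,x_1)\times\dots\times A(x_{k-1},x_k)\lra A(x_0,x_k),
\]
\end{enumerate}
compatibly with the unit and composition of $P$. With the functors that preserve this structure
strictly, $P$-categories form a category $\Cat_P(\V)$, which again has finite products. We can
therefore iterate:
\[
\V_0=\Set\ \text{ or }\ \Kan,\qquad \V_{n+1}=\Cat_{P_n}(\V_n).
\]
We take for $P_n$ any cofibrant resolution of the terminal operad in $\V_n$ with $P_n(0)=*$
(Definition \ref{defn:cofibrant}), and call the objects of $\V_n$ \emph{operadic $n$-categories}.
Starting from sets, one obtains categories, then a version of bicategories, and so on.

In an operadic $n$-category the associativity and unit laws hold only up to higher cells. However,
composition along $i$-cells is a strict functor on a Cartesian product, so that
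\[
(a\circ_j b)\circ_i(c\circ_j d)=(a\circ_i c)\circ_j(b\circ_i d)
\qquad\text{and}\qquad 1_a\circ_i 1_c=1_{a\circ_i c}
\]
are equations, for all $i<j$. Our main result says that these equations cost nothing.

\begin{introthm}\label{introthm:1}
For every $n\ge0$ and every choice of the operads $P_0,\dots,P_{n-1}$, the $\infty$-categorical
localization of $\V_n$ at the weak equivalences is equivalent to
\begin{enumerate}[label=(\Roman*)]
\item the $\infty$-category of weak $n$-categories, if $\V_0=\Set$,
\item the $\infty$-category of $(\infty,n)$-categories, if $\V_0=\Kan$.
\end{enumerate}
The equivalence is induced by a nerve functor with values in iterated Segal categories, which
preserves finite products, sets of objects and, up to weak equivalence, hom-objects.
\end{introthm}

In particular, every weak $n$-category is equivalent to one with strict interchange, and every
functor is represented by a zigzag of strict ones. Restricting to groupoids, we obtain the homotopy
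hypothesis for this model.

The difficulty lies in the iteration. Theorems on the rectification of enriched categories require
products to distribute over colimits, and this cannot be expected of $\V_n$. We therefore compare
$\V_n$ with a good model category $\M$ by functors which preserve finite products up to isomorphism,
since such functors can be applied to hom-objects. To pass to the next dimension we need a
rigidification of Segal categories with the same property.

\begin{introthm}\label{introthm:2}
Let $\M$ be an admissible model category (Definition \ref{defn:admissible}) and let $Q$ be a
resolving operad in $\M$ (Definition \ref{defn:resolving}). There is a functor
\[
H:\PC(\M)\lra\Cat_Q(\M)
\]
from Segal precategories to $Q$-categories which preserves finite products and sets of objects. For
every Segal category $X$ there are natural weak equivalences $X(x,y)\to HX(x,y)$.
\end{introthm}

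The hom-objects of $HX$ are a variant of the necklace model of Dugger and Spivak \cite{DS}. We
enlarge the category of necklaces until it is closed under products, and compute the homotopy colimit
over it by means of a free resolution. This turns the homotopy colimit, degree by degree, into a
filtered colimit. The same mechanism makes Kan's functor $\Ex^\infty$ preserve products.

Finally we return to the data from which a Grothendieck construction starts. For these, even
associativity can be made strict.

\begin{introthm}\label{introthm:3}
Categories strictly enriched in $\V_n$ present all weak $(n+1)$-categories if $\V_0=\Set$, and all
$(\infty,n+1)$-categories if $\V_0=\Kan$. Each of them has a cofibrant replacement $\CC$. Strict
$\V_n$-valued presheaves on $\CC$ have the same homotopy theory as enriched presheaves of iterated
Segal categories on the hom-wise nerve of $\CC$.
\end{introthm}

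The idea of iterating operadic enrichment is due to Trimble, who used operads obtained from paths in
intervals; see \cite{Leinster}. May \cite{May} proposed a variant for general $A_\infty$-operads.
The general form used here is due to Cheng \cite{Cheng}, who also identified these theories with
algebras over globular operads. The conjecture that strict interchange is general enough is recorded
by Cheng and Corner in \cite{CC26}; they verified it for doubly degenerate tricategories \cite{CC}.
A topological relative is the additivity theorem of Fiedorowicz and Vogt \cite{FV}. Recent results
on other algebraic models concern Grothendieck's groupoids, in which no such equations are imposed
\cite{OpenAI}, or regular compositions with weak units \cite{Henry,CH}. We know of no earlier proof
that a theory of Trimble's kind presents weak $n$-categories for general $n$.

Theorem \ref{introthm:1} requires cofibrant operads. Every $n$-category in Trimble's original sense
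restricts to an operadic $n$-category (\S\ref{sec:trimble}), but we do not prove that this restriction
induces an equivalence of homotopy theories. We also do not treat $n=\omega$.

\subsection*{Structure of the paper}

\S\ref{sec:prelim} collects what we need about weak enrichment, Segal precategories and necklaces.
In \S\ref{sec:const} we define operadic $n$-categories, the rigidification $H$ and a nerve $N$. The
main work is done in \S\ref{sec:key}, where we prove Theorem \ref{introthm:2} and connect $HN$ to the
identity through product-preserving functors. In \S\ref{sec:equiv} we run the induction on $n$ and
deduce Theorems \ref{introthm:1} and \ref{introthm:3}.

\subsection*{Glossary}

\begin{tabular}{lll}
$\Cat_P(\V)$ & $P$-categories in $\V$ & \S\ref{sec:enrich}\\
$\PC(\M)$ & Segal precategories in $\M$ & \S\ref{sec:model}\\
$Z_a$ & value of a presheaf $Z$ at $a$ & \S\ref{sec:model}\\
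$[Y,X]$, $[B,A]$ & objects of maps in $\M$ & \S\ref{sec:model}, \S\ref{sec:nerve}\\
$\Phi\otimes U$ & colimit of $\Phi$ with weight $U$ & \S\ref{sec:weights}\\
$\I$, $W$, $H$ & intervals, their weight, rigidification & \S\ref{sec:rigid}\\
$C$, $N$ & cellular frame, nerve & \S\ref{sec:nerve}\\
$R$ & path functor & \S\ref{sec:tight}
\end{tabular}

\section{Preliminaries}\label{sec:prelim}

\subsection{Weak enrichment}\label{sec:enrich}

A functor is called \emph{multiplicative} if it preserves finite products, including the terminal
object $*$. Natural transformations between multiplicative functors are automatically compatible with
products. All operads are non-symmetric and \emph{reduced}, meaning that $P(0)=*$. Multiplicative
functors carry reduced operads to reduced operads.

\begin{definition}
An \emph{enriching category} is a category $\V$ with finite products and two classes of morphisms,
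the weak equivalences and the trivial fibrations, such that:
\begin{enumerate}
\item The weak equivalences are closed under finite products, and contain every morphism which
becomes invertible in the localization $\Ho\V$.
\item The trivial fibrations are weak equivalences, contain the isomorphisms and are closed under
composition. Their pullbacks along arbitrary morphisms exist and are trivial fibrations.
\end{enumerate}
An object $A$ is \emph{contractible} if $A\to *$ is a weak equivalence.
\end{definition}

Examples are $\Set$, with both classes the bijections, and the category $\Kan$ of Kan complexes, with
the usual classes. By (1), the functor $\V\to\Ho\V$ is multiplicative.

Let $P$ be an operad in $\V$ with all $P(k)$ contractible. Its image in $\Ho\V$ is the terminal
operad, so every $P$-category $A$ determines a $\Ho\V$-enriched category $hA$. A morphism
$f:A\to B$ in $\Cat_P(\V)$, or \emph{$P$-functor}, is called
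\begin{itemize}
\item a \emph{weak equivalence} if $hf$ is an equivalence of enriched categories,
\item a \emph{trivial fibration} if it is surjective on objects and a trivial fibration on all
hom-objects.
\end{itemize}
With these classes $\Cat_P(\V)$ is an enriching category. For the second half of (1), note that the
weak equivalences are the morphisms inverted by a functor, namely the one to $\Ho\V$-enriched
categories and isomorphism classes of enriched functors. Since $P$ is reduced, the terminal
$P$-category is also the free $P$-category on one object.

A multiplicative functor $F:\V\to\V'$ and a map of operads $q:P'\to FP$ induce a multiplicative
functor
\[
q^*F:\Cat_P(\V)\lra\Cat_{P'}(\V'),
\]
obtained by applying $F$ to hom-objects and restricting the action. If $F$ preserves weak
equivalences and both operads are contractible, then $q^*F$ preserves weak equivalences.

\subsection{Model structures}\label{sec:model}

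\begin{definition}\label{defn:admissible}
An \emph{admissible model category} is the category $\M$ of presheaves of sets on a small category
$\A$ with a terminal object, together with a combinatorial Cartesian model structure whose
cofibrations are the monomorphisms. We further require that $\M$ be generated from the representables
under coproducts, pushouts along monomorphisms and transfinite compositions of monomorphisms.
\end{definition}

Examples are simplicial sets with the Kan--Quillen model structure, and its left Bousfield
localization whose weak equivalences are the bijections on $\pi_0$.

Fix an admissible $\M$. It is an enriching category, since all of its objects are cofibrant. We write
$Z_a$ for the value of $Z\in\M$ at $a\in\A$, and $\gamma:\M\to\M_\infty$ for the
$\infty$-categorical localization. The following lemma allows us to compute homotopy colimits in $\M$
separately at each $a$.

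\begin{lemma}\label{lem:regular}
Let $\Ps(\A)$ be the $\infty$-category of presheaves of spaces on $\A$. The functor $\gamma$ extends
to a colimit-preserving functor $\Ps(\A)\to\M_\infty$.
\end{lemma}
\begin{proof}
Let $L$ be the colimit-preserving extension of $\gamma|_\A$. There is a natural map
$L(Z)\to\gamma(Z)$, which is an equivalence on representables. Both sides preserve the three kinds of
colimits in Definition \ref{defn:admissible}.
\end{proof}

A \emph{Segal precategory} is a simplicial object $X$ in $\M$ whose object of vertices is a constant
presheaf, with value a set $\Ob X$. Equivalently, it is a presheaf $a\mapsto X_a$ of simplicial sets
with constant set of vertices. We write $\PC(\M)$ for the category of these. For a simplicial set
$Y$, let $[Y,X]\in\M$ be the presheaf $a\mapsto\Hom(Y,X_a)$. Subscripts will indicate that the images
of certain vertices are prescribed, and we set
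\[
X(x_0,\dots,x_k)=[\Delta^k,X]_{x_0,\dots,x_k}.
\]
We call $X$ a \emph{Segal category} if all maps $X(x_0,\dots,x_k)\to\prod_iX(x_{i-1},x_i)$ are weak
equivalences. It then determines a $\Ho\M$-enriched category $hX$.

For $Z\in\M$, let $Z\odot Y\in\PC(\M)$ be the pushout of $Z\times Y\leftarrow Z\times Y_0\to Y_0$.
Let $\Sp^k\subset\Delta^k$ be the spine. We use the following results of Hirschowitz, Simpson and
Pellissier, for which see \cite{Simpson12}, in particular Chapter 19.

\begin{theorem}\label{thm:simpson}
The category $\PC(\M)$ has a combinatorial Cartesian model structure, the Reedy structure, with the
following properties.
\begin{enumerate}
\item The cofibrations are the monomorphisms.
\item A map $f$ of Segal categories is a weak equivalence if and only if $hf$ is an equivalence.
\item The maps $Z\odot\Sp^k\to Z\odot\Delta^k$ are weak equivalences.
\item A Segal category $X$ is fibrant if the maps
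$X(x_0,\dots,x_k)\to[\partial\Delta^k,X]_{x_0,\dots,x_k}$ are fibrations for all $k\ge1$.
\end{enumerate}
\end{theorem}

\begin{lemma}
The model category $\PC(\M)$ is admissible.
\end{lemma}
\begin{proof}
It is the category of presheaves on its full subcategory of objects $a\odot\Delta^k$, and
$a\odot\Delta^0$ is terminal. Consider the class of objects generated by these. The functor
$Z\mapsto Z\odot\Delta^k$ preserves monomorphisms and connected colimits, and sends a coproduct to
the corresponding coproduct with the vertices identified. Since $\M$ is admissible, the class thus
contains every $Z\odot\Delta^k$. By induction on skeleta it contains every $Z\odot Y$. Finally, the
skeleta of an arbitrary $X$ are built from $\Ob X$ by pushouts of coproducts of maps
\[
(Z'\odot\partial\Delta^k)\cup(Z\odot\Delta^k)\lra Z'\odot\Delta^k,
\]
where $Z'=X(x_0,\dots,x_k)$ and $Z\subset Z'$ consists of the degenerate simplices.
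\end{proof}

We may therefore define $\M_{n+1}=\PC(\M_n)$, starting from either of the two model structures on
simplicial sets above. To identify the resulting homotopy theories we use \cite[\S5, \S6]{Haugseng}.

\begin{theorem}\label{thm:haugseng}
The localization of $\PC(\M)$ is the $\infty$-category of $\M_\infty$-enriched $\infty$-categories.
So is the localization of the category $\Cat(\M)$ of strictly $\M$-enriched categories. In
particular, $\M_n$ presents $(\infty,n)$-categories if $\M_0$ presents spaces, and weak
$n$-categories if $\M_0$ presents sets.
\end{theorem}

\subsection{Necklaces}

The \emph{wedge} $Y\vee Y'$ of bipointed simplicial sets is obtained by identifying the second base
point of $Y$ with the first base point of $Y'$. We use the same operation for bipointed objects in
other categories. A \emph{necklace} is a wedge of simplices, each bipointed by its first and last
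vertex. Let $\Nec$ be the category of necklaces and bipointed maps, and let $\Cf$ be the left adjoint
of the homotopy coherent nerve.

\begin{theorem}[{\cite[\S5]{DS}}]\label{thm:ds}
For a bipointed simplicial set $(Y,x,y)$, the nerve of the category $\Nec_{/(Y,x,y)}$ is naturally
weakly equivalent to $\Cf[Y](x,y)$.
\end{theorem}

We also use that $\Cf$ takes Joyal equivalences to weak equivalences, and preserves finite products
up to weak equivalence \cite[\S2.2.5]{HTT}.

\section{Operadic $n$-categories and rigidification}\label{sec:const}

\subsection{Operadic $n$-categories}

\begin{definition}\label{defn:cofibrant}
A \emph{cofibrant $A_\infty$-operad} in an enriching category $\V$ is an operad $P$ such that
\begin{enumerate}
\item each $P(k)\to *$ is a trivial fibration,
\item every map of operads $P\to P'$ lifts along every map of operads $P''\to P'$ which is a trivial
fibration in each arity.
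\end{enumerate}
Let $\V_0$ be $\Set$ or $\Kan$. Inductively, choose a cofibrant $A_\infty$-operad $P_n$ in $\V_n$ and
put $\V_{n+1}=\Cat_{P_n}(\V_n)$. The objects of $\V_n$ are the \emph{operadic $n$-categories}.
\end{definition}

Such operads exist by the small object argument. Indeed, if $\V_0=\Set$, then $\V_n$ is the category
of models of an essentially algebraic theory, with one operation on cells for each cell of each
$P_i(k)$. The same holds for operads in $\V_n$, and trivial fibrations are detected by lifting against
a set of maps. If $\V_0=\Kan$, run the argument with arbitrary simplicial sets at the bottom;
condition (1) then forces the result to lie in $\V_n$.

\begin{remark}
For $\V_0=\Set$, the operad $P_0$ is terminal and $\V_1$ is the category of small categories. For
$P_1$ we may take the contractible groupoids on the free reduced operad on one binary operation. Then
$\V_2$ consists of the bicategories whose identity $1$-cells are strictly idempotent, with trivial
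constraints at these cells.

In general, an object of $P_n(2)$ determines a morphism $*\to P_n(2)$, and hence strict composition
functors $A(x,y)\times A(y,z)\to A(x,z)$ for $A\in\V_{n+1}$. One such choice for each $n$ gives the
operations $\circ_i$ of the introduction.
\end{remark}

\subsection{Weights}\label{sec:weights}

By the \emph{free reduced operad} on a set $\Sigma$ of operations $q$ of arities $|q|\ge1$ we mean the
operad in sets generated by $\Sigma$ and a constant $u$, subject only to the relations
$q(u,\dots,u)=u$.

\begin{definition}\label{defn:resolving}
An operad $Q$ in $\M$ is \emph{resolving} if each $Q(k)\to *$ is a trivial fibration and each $Q_a$
is a free reduced operad. The generators are not required to be natural in $a$.
\end{definition}

Until the end of \S\ref{sec:key} we fix an admissible $\M$ and a resolving operad $Q$.

Let $\D$ be an essentially small category with finite products and a monoidal structure $\vee$ whose
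unit is the terminal object. A \emph{weight} on $\D$ is a multiplicative functor $U:\D\to\M$ together
with natural maps
\[
Q(k)\times U(d_1)\times\dots\times U(d_k)\lra U(d_1\vee\dots\vee d_k),\qquad k\ge0,
\]
compatible with the unit and composition of $Q$. It is \emph{flat} if each $U_a:\D\to\Set$ is a
filtered colimit of representable functors. For $\Phi:\D^\op\to\M$ we set
\[
\Phi\otimes U=\int^{d\in\D}\Phi(d)\times U(d).
\]
If $U_a=\colim_j\Hom(d_j,-)$, then $(\Phi\otimes U)_a=\colim_j\Phi(d_j)_a$. Hence $-\otimes U$ is
multiplicative whenever $U$ is flat.

\begin{lemma}\label{lem:flat}
For every weight $U$ there is a map of weights $U'\to U$ such that $U'$ is flat and each
$U'(d)\to U(d)$ is a trivial fibration.
\end{lemma}
\begin{proof}
For each $a$, the $\Set$-valued weights for the operad $Q_a$ form a many-sorted variety of finitary
algebras. Colimits of weights, and free weights, are computed separately at each $a$. Apply the small
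object argument to the map from the initial weight to $U$, using the free weights on the generating
monomorphisms of $\M$ placed at the objects of $\D$. This gives $U'\to U$ with the required lifting
property. At each $a$, a cell attachment adjoins free generators, so $U'_a$ is a free algebra. It
remains to show that free algebras are flat.

Let $Q_a$ be free on $\Sigma$, and let $\mathcal B$ be the category of multiplicative functors
$\D\to\Set$. Filtered colimits in $\mathcal B$ are computed objectwise. A finite coproduct of
representables in $\mathcal B$ is represented by the product of the representing objects. The Day
convolution $\circledast$ of representables is represented by their wedge. Consequently, the filtered
colimits of representables are closed under filtered colimits, under coproducts in $\mathcal B$, and
under $\circledast$.

For $Y\in\mathcal B$, the operad of natural maps $Y^{\circledast k}\to Y$ is reduced, because the
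unit of $\vee$ is terminal. An action of $Q_a$ on $Y$ is therefore an arbitrary family of maps
$Y^{\circledast|q|}\to Y$, indexed by $q\in\Sigma$. Let $Y_0$ be a coproduct of representables in
$\mathcal B$. Since $\circledast$ commutes with filtered colimits, the free algebra on $Y_0$ is the
colimit of the usual chain $Y_0\to Y_1\to\cdots$, where
\[
Y_{i+1}=Y_0\amalg\coprod_{q\in\Sigma}Y_i^{\circledast|q|}
\]
with coproducts taken in $\mathcal B$. It is thus a filtered colimit of representables. Every free
algebra on a set of generators is of this form.
\end{proof}

\subsection{The rigidification}\label{sec:rigid}

\begin{definition}
Let $\I$ be the smallest full subcategory of bipointed simplicial sets which contains the simplices
and is closed under finite products and wedges. We call its objects \emph{intervals}, and denote
their base points by $0$ and $1$.
\end{definition}

\begin{lemma}\label{lem:interval}
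Let $I$ be an interval.
\begin{enumerate}
\item Every simplex of $I$ with last vertex $0$, or with first vertex $1$, is constant.
\item Every vertex of $I$ lies on a directed edge path from $0$ to $1$.
\item The category $\Nec_{/I}$ is weakly contractible.
\end{enumerate}
In particular, $I=\Delta^0$ if the base points agree.
\end{lemma}
\begin{proof}
Properties (1) and (2) hold for simplices and are inherited by products and wedges. By Theorem
\ref{thm:ds}, property (3) says that $\Cf[I](0,1)$ is contractible. This holds for simplices and is
inherited by products. It is inherited by wedges since, by (1), we have
$\Cf[I\vee I'](0,1)\cong\Cf[I](0,1)\times\Cf[I'](0,1)$.
\end{proof}

Applying Lemma \ref{lem:flat} to the terminal weight, we fix a flat weight $W$ on $\I$ such that each
$W(I)\to *$ is a trivial fibration.

\begin{construction}
The \emph{rigidification} $HX$ of a Segal precategory $X$ has the same objects as $X$, and
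hom-objects
\[
HX(x,y)=[-,X]_{x,y}\otimes W .
\]
An element of $HX(x,y)_a$ is represented by a pair $(f,w)$, where $f:I\to(X_a,x,y)$ is a map from an
interval and $w\in W(I)_a$. One may think of $w$ as a parametrization of the path $f$. The operad $Q$
acts by
\[
q\big((f_1,w_1),\dots,(f_k,w_k)\big)=\big(f_1\vee\dots\vee f_k,\;q(w_1,\dots,w_k)\big).
\]
This defines a functor $H:\PC(\M)\to\Cat_Q(\M)$.
\end{construction}

Regard $\Delta^k$ as a simplicial object of constant presheaves. By Lemma \ref{lem:interval}(2), a map
from an interval to $(\Delta^k,i,j)$ exists only if $i\le j$, and then factors through the face
$\Delta^{[i,j]}$. Hence
\begin{equation}\label{eq:Hsimplex}
H\Delta^k(i,j)=W(\Delta^{[i,j]})\quad\text{for }i\le j.
\end{equation}
A $k$-simplex of $X_a$ induces a $Q_a$-functor $(H\Delta^k)_a\to(HX)_a$. We thus obtain maps
\begin{equation}\label{eq:family}
X(x_0,\dots,x_k)\times H\Delta^k(i,j)\lra HX(x_i,x_j),
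\end{equation}
compatible with the actions of $Q$ and with the simplicial operators.

\subsection{The nerve}\label{sec:nerve}

Let $A$ and $B$ be $Q$-categories and $Z\in\M$. A \emph{$Z$-family} of $Q$-functors with object map
$f:\Ob B\to\Ob A$ is a collection of maps $Z\times B(i,j)\to A(fi,fj)$ compatible with the actions of
$Q$. For instance, \eqref{eq:family} is such a family. Families are represented by a subobject
\[
[B,A]_f\subset\prod_{i,j}A(fi,fj)^{B(i,j)},
\]
and we put $[B,A]=\coprod_f[B,A]_f$. An element of $[B,A]_a$ is a $Q$-functor from $B$ to the
$Q$-category with hom-objects $A(x,y)^a$. Hence $[B,A]$ is multiplicative in $A$ and takes colimits
in $B$ to limits.

A $Q$-category with objects $0,\dots,k$ is \emph{linear} if its hom-object from $i$ to $j$ is empty
for $i>j$ and terminal for $i=j$. A \emph{frame} is a cosimplicial $Q$-category $D$ such that $D[k]$
is linear with objects $0,\dots,k$, the cosimplicial operators act tautologically on objects, and
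$D[k](i,j)\to *$ is a trivial fibration for $i\le j$. We extend a frame to all simplicial sets by
colimits.

A frame $C$ is \emph{cellular} if, for $k\ge1$, the map $C[\partial\Delta^k]\to C[k]$ is a transfinite
composite of cell attachments. Here a cell attachment freely enlarges a hom-object from $i$ to $j$,
with $i<j$, along a monomorphism of $\M$.

Every frame $D$ receives a map from a cellular frame $C$, by the usual Reedy induction. Put $C[0]=*$.
Given $C$ in degrees below $k$, both the latching object $C[\partial\Delta^k]$ and the matching object
relative to $D[k]$ are linear. Factor the map between them into cell attachments followed by a trivial
fibration. Then each $C[k]\to D[k]$ is a trivial fibration.

\begin{definition}
Given a cellular frame $C$, the \emph{nerve} of a $Q$-category $A$ is the Segal precategory $NA$ with
$[\Delta^k,NA]=[C[k],A]$.
\end{definition}

The functor $N$ is multiplicative. We have $\Ob NA=\Ob A$, and $[Y,NA]=[C[Y],A]$ for every simplicial
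set $Y$.

\section{Key propositions}\label{sec:key}

Fix a cellular frame $C$. The induction in \S\ref{sec:equiv} rests on three statements.

\begin{proposition}\label{prop:H}
\leavevmode
\begin{enumerate}
\item The functor $H$ is multiplicative.
\item For a Segal category $X$, the map $X(x,y)\times W(\Delta^1)\to HX(x,y)$ is a weak equivalence.
\item Every Segal precategory $X$ admits a weak equivalence $X\to X'$ to a Segal category with the
same objects, such that $HX\to HX'$ is a weak equivalence on hom-objects.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:N}
For every $Q$-category $A$, the nerve $NA$ is a Segal category. Evaluation at any point of
$C[1](0,1)$ gives weak equivalences $NA(x,y)\to A(x,y)$, which induce an isomorphism $hNA\cong hA$.
If the hom-objects of $A$ are fibrant, then $NA$ is fibrant.
\end{proposition}

\begin{proposition}\label{prop:K}
There are a multiplicative endofunctor $K$ of $\Cat_Q(\M)$ and natural weak equivalences
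\[
A\lla KA\lra HNA
\]
which are the identity on objects.
\end{proposition}

Theorem \ref{introthm:2} follows from Proposition \ref{prop:H} by choosing a point of $W(\Delta^1)$.

\subsection{Proposition \ref{prop:H}}

We first compute colimits with flat weights.

\begin{lemma}\label{lem:coend}
Let $\D$ be as in \S\ref{sec:weights}, and let $i:\Nec\to\D$ be a functor such that each comma
category $\Nec_{/d}$ is weakly contractible. Let $U$ be a flat weight with contractible values. For
$\Phi:\D^\op\to\M$ there is a natural equivalence
\[
\gamma(\Phi\otimes U)\simeq\colim_{T\in\Nec^\op}\gamma\Phi(iT).
\]
If $\Phi\circ i\cong[-,X]_{x,y}$ for a Segal category $X$, then
$\Phi(i\Delta^1)\times U(i\Delta^1)\to\Phi\otimes U$ is a weak equivalence.
\end{lemma}
\begin{proof}
The coend of sets defining $(\Phi\otimes U)_a$ is also a coend of spaces. This is the Yoneda lemma if
$U_a$ is representable, and follows in general by passing to filtered colimits. By Lemma
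\ref{lem:regular}, $\gamma(\Phi\otimes U)$ is therefore the coend of
$(d,d')\mapsto\gamma(\Phi(d)\times U(d'))$ in $\M_\infty$. Since $U$ has contractible values, this
coend is the colimit of $\gamma\Phi$ over $\D^\op$. The hypothesis on $i$ says that $i^\op$ is cofinal
\cite[4.1.3.1]{HTT}, which proves the first claim.

For the second, let $\Delta_{\mathrm{act}}\subset\Nec$ be the full subcategory of simplices. Its
morphisms are the endpoint-preserving monotone maps, and $\Delta^1$ is its initial object. The
inclusion has a left adjoint $V$, which sends a necklace $T$ to the simplex on its vertices. Both
$[VT,X]_{x,y}$ and $[T,X]_{x,y}$ restrict by weak equivalences to the object of maps from their common
spine, because these restrictions are coproducts of products of Segal maps. Hence the unit $T\to VT$
induces a weak equivalence between them. The functor $V^\op$ is a right adjoint and thus cofinal. So
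the colimit over $\Nec^\op$ agrees with the colimit over $\Delta_{\mathrm{act}}^\op$, which is the
value at $\Delta^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:H}]
Part (1) holds because $W$ is flat. Part (2) follows from Lemmas \ref{lem:interval}(3) and
\ref{lem:coend}.

For (3), construct $X\to X'$ by the small object argument for the maps
\[
(Z'\odot\Sp^k)\cup(Z\odot\Delta^k)\lra Z'\odot\Delta^k,\qquad k\ge2,
\]
where $Z\to Z'$ runs through the generating monomorphisms of $\M$. These maps are bijective on objects,
and are trivial cofibrations by Theorem \ref{thm:simpson}. The Segal maps of $X'$ are trivial
fibrations, so $X'$ is a Segal category.

At each $a$, the simplicial set $X'_a$ is obtained from $X_a$ by attaching simplices along their
spines. Thus $X_a\to X'_a$ is a Joyal equivalence. The value at $a$ of the colimit
$\colim_{T\in\Nec^\op}[T,X]_{x,y}$, formed in $\Ps(\A)$, is the nerve of $\Nec_{/(X_a,x,y)}$. By
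Theorem \ref{thm:ds}, the map $X\to X'$ induces an equivalence of these colimits. Lemmas
\ref{lem:regular} and \ref{lem:coend} now show that $HX(x,y)\to HX'(x,y)$ is a weak equivalence.
\end{proof}

\subsection{Proposition \ref{prop:N}}

\begin{proof}[Proof of Proposition \ref{prop:N}]
Let $T[k]$ be the free $Q$-category on the graph $0\to1\to\dots\to k$. It is linear, with
$T[k](i,j)=Q(j-i)$ for $i\le j$, and
\[
[T[k],A]_{x_0,\dots,x_k}=\prod_iA(x_{i-1},x_i).
\]
Let $B,B'\in\{T[k],C[k]\}$. Then $B$ is obtained from its objects by cell attachments, and the
hom-objects $B'(i,j)$ with $i<j$ map to $*$ by trivial fibrations. Hence $[B,B']_\id\to *$ is a
trivial fibration. In particular there are $Q$-functors in both directions between $T[k]$ and $C[k]$,
and any two points of $[B,B']_\id$ agree in $\Ho\M$. Using the composition maps
\[
[B,B']_\id\times[B',A]_{x_0,\dots,x_k}\lra[B,A]_{x_0,\dots,x_k},
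\]
we conclude that every identity-on-objects $Q$-functor $T[k]\to C[k]$ induces a weak equivalence
\[
NA(x_0,\dots,x_k)\lra\prod_iA(x_{i-1},x_i).
\]

For $k=1$ this is the claim about evaluation at a point $e$ of $C[1](0,1)$. For general $k$, take the
$Q$-functor determined by the images of $e$. The displayed map is then the Segal map followed by the
evaluations, so $NA$ is a Segal category.

The evaluations preserve units. The two maps $NA(x,y,z)\to A(x,z)$ describing composition in $hNA$ and
in $hA$ are evaluations at two points of the contractible object $C[2](0,2)$, so they agree in
$\Ho\M$. Thus $hNA\cong hA$.

Finally, the map in Theorem \ref{thm:simpson}(4) is induced by $C[\partial\Delta^k]\to C[k]$. It is
therefore the limit of a tower of pullbacks of maps $A(x_i,x_j)^{Z'}\to A(x_i,x_j)^Z$, with
$Z\subset Z'$. These are fibrations if the hom-objects of $A$ are fibrant.
\end{proof}

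\subsection{Proposition \ref{prop:K}}

There is no evident map $HNA\to A$, since $C$ does not preserve products. We construct $K$ in the same
way as $H$, but from intervals which come with a $Q$-category through which they are to be evaluated.

Consider triples $(I,B,\varphi)$, where $I$ is an interval, $B$ is a bipointed $Q$-category and
$\varphi:C[I]\to B$ is a bipointed $Q$-functor. Morphisms are pairs of bipointed maps commuting with
$\varphi$. Finite products and wedges of triples are formed componentwise. The terminal triple
$(\Delta^0,*,\id)$ is the unit for the wedge. Let $\J$ be the smallest full subcategory which contains
the triples $(\Delta^k,C[k],\id)$ and is closed under finite products and wedges. We suppress
$\varphi$ from the notation.

Call a bipointed $Q$-category $B$ \emph{directed} if $0\ne1$, if $B(0,0)=B(1,1)=*$, and if $B(x,0)$ and
$B(1,y)$ are empty for $x\ne0$ and $y\ne1$.

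\begin{proof}[Proof of Proposition \ref{prop:K}]
For every $(I,B)\in\J$, either the triple is terminal, or $B$ is directed and $B(0,1)$ is contractible.
This holds for the generating triples and is inherited by products. It is inherited by wedges by Lemma
\ref{lem:wedge} below.

The functor $U(I,B)=W(I)\times B(0,1)$ is a weight on $\J$, where $Q$ acts on the second factor by
composition in the wedge. Its values are contractible. Let $W'\to U$ be a flat resolution as in Lemma
\ref{lem:flat}. For a $Q$-category $A$, let $\Phi_{x,y}(I,B)=[B,A]_{x,y}$ be the object of bipointed
$Q$-functors from $B$ to $(A,x,y)$, and put
\[
\Ob KA=\Ob A,\qquad KA(x,y)=\Phi_{x,y}\otimes W'.
\]
The operad $Q$ acts by the same formula as for $H$. Since $W'$ is flat, $K$ is multiplicative. The maps
\begin{align*}
[B,A]_{x,y}\times W'(I,B)&\lra[B,A]_{x,y}\times B(0,1)\lra A(x,y),\\
[B,A]_{x,y}\times W'(I,B)&\lra[C[I],A]_{x,y}\times W(I)=[I,NA]_{x,y}\times W(I)
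\end{align*}
are compatible with the coend relations and with the actions of $Q$. They define natural $Q$-functors
$\varepsilon:KA\to A$ and $\kappa:KA\to HNA$.

Define $i:\Nec\to\J$ by $iT=(T,C[T],\id)$. A morphism $iT\to(I,B)$ is the same thing as a map $T\to I$,
so the comma categories of $i$ are weakly contractible by Lemma \ref{lem:interval}(3). Moreover,
$\Phi_{x,y}\circ i=[-,NA]_{x,y}$, and $NA$ is a Segal category by Proposition \ref{prop:N}. By Lemma
\ref{lem:coend}, the map
\[
NA(x,y)\times W'(i\Delta^1)\lra KA(x,y)
\]
is a weak equivalence. Its composite with $\kappa$ is a weak equivalence by Proposition
\ref{prop:H}(2). Its composite with $\varepsilon$ is one by Proposition \ref{prop:N}, as we see by
restricting to a point of $W'(i\Delta^1)$. Such a point exists because $W'(i\Delta^1)\to *$ is a trivial
fibration. Hence $\varepsilon$ and $\kappa$ are weak equivalences.
\end{proof}

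\begin{lemma}\label{lem:wedge}
If $B$ and $B'$ are directed $Q$-categories, then so is $B\vee B'$, and the composition map
\begin{equation}\label{eq:wedge}
Q(2)\times B(0,1)\times B'(0,1)\lra(B\vee B')(0,1)
\end{equation}
is a weak equivalence.
\end{lemma}
\begin{proof}
Consider $\M$-enriched graphs with no edges into $0$ or out of $1$. The functor which sends a directed
$Q$-category to its underlying graph, with the two units at the base points removed, has a left
adjoint. It is the free $Q$-category functor
\[
(T\Gamma)(x,y)=\coprod_{k\ge0}Q(k)\times\Gamma^k(x,y),
\]
where $\Gamma^k$ is the graph of strings of $k$ consecutive edges. The wedge $B\vee B'$ is a quotient of
a free $Q$-category of this kind, and so it is directed.

Suppose first that $B=T\Gamma$ and $B'=T\Gamma'$, so that $B\vee B'=T(\Gamma\vee\Gamma')$. A string from
$0$ to $1$ in $\Gamma\vee\Gamma'$ splits uniquely at the wedge point. Therefore \eqref{eq:wedge} is the
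coproduct, over $k$ and $l$, of the products of $\Gamma^k(0,1)\times\Gamma'^{\,l}(0,1)$ with
\[
Q(2)\times Q(k)\times Q(l)\lra Q(k+l).
\]
This is a weak equivalence.

In general, let $B_\bullet\to B$ and $B'_\bullet\to B'$ be the simplicial resolutions by free
$Q$-categories given by the above adjunction. They are split on underlying graphs. At each $a$, they
thus induce weak equivalences of simplicial sets on all hom-objects. By Lemma \ref{lem:freewedge}
below, so does $B_\bullet\vee B'_\bullet\to B\vee B'$. It follows from Lemma \ref{lem:regular} that both
sides of \eqref{eq:wedge} are the geometric realizations in $\M_\infty$ of the corresponding objects
for $B_\bullet$ and $B'_\bullet$. The claim thus follows from the free case.
\end{proof}

\begin{lemma}\label{lem:freewedge}
Let $O$ be a free reduced operad in sets. The wedge of bipointed $O$-categories in simplicial sets
preserves maps which are the identity on objects and weak equivalences on hom-objects.
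\end{lemma}
\begin{proof}
Let $O$ be free on $\Sigma$. Extend $B$ and $B'$, by isolated objects, to the set of objects of
$B\vee B'$. The wedge is then their coproduct among $O$-categories with this set of objects.

For a graph $Y$ on this set, put $\Sigma Y=\coprod_{q\in\Sigma}Y^{|q|}$. Let $\mathbf 1$ be the graph
with one loop at each object. An $O$-category is a graph $Y$ with maps $\mathbf 1\to Y$ and
$\Sigma Y\to Y$, such that the operations take strings of units to units. The map $\mathbf 1\to Y$ is
automatically injective. Put
\[
Y_0=B\amalg_{\mathbf 1}B',\qquad Z_0=\Sigma B\amalg_{\Sigma\mathbf 1}\Sigma B'.
\]
Then $Z_0$ is a subgraph of $\Sigma Y_0$, and the operations of $B$ and $B'$ define a map $Z_0\to Y_0$.
We adjoin the missing values of the operations inductively, by
\[
Y_{i+1}=Y_i\amalg_{Z_i}\Sigma Y_i,\qquad Z_{i+1}=\Sigma Y_i.
\]
By induction, the maps $Z_i\to\Sigma Y_i$ and $Y_i\to Y_{i+1}$ are injective. The colimit of the $Y_i$
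is an $O$-category with the universal property of the coproduct. The construction uses only finite
products, coproducts, pushouts along monomorphisms and a sequential colimit. All of these preserve weak
equivalences of simplicial sets.
\end{proof}

\section{The equivalence}\label{sec:equiv}

We now compare $\V_n$ with $\M_n$ by induction on $n$. The functors of the comparison will move the
operad $P_n$, and we have to return to it. Cofibrancy makes this possible, provided that zigzags of
weak equivalences can be replaced by spans of trivial fibrations. We begin with this replacement,
which is a multiplicative form of Brown's factorization lemma \cite{Brown}.

\subsection{Tight spans}\label{sec:tight}

\begin{definition}\label{defn:tight}
A span $A\leftarrow S\to A'$ of trivial fibrations in an enriching category $\V$ is \emph{tight} if
the following hold.
\begin{enumerate}
\item For all weak equivalences $B\to A$ and $B'\to A'$, the maps $B\times_AS\to A'$ and
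$S\times_{A'}B'\to A$ are trivial fibrations.
\item If $A$ and $A'$ are contractible, then $S\to A\times A'$ is a trivial fibration.
\end{enumerate}
A \emph{path functor} on $\V$ is a multiplicative functor $R:\V\to\V$ with a natural tight span
$A\leftarrow RA\to A$.
\end{definition}

The identity is a path functor on $\Set$, and $A\mapsto A^{\Delta^1}$ is a path functor on $\Kan$.

\begin{lemma}\label{lem:tight}
Suppose that $\V$ has a path functor.
\begin{enumerate}
\item If $A$ is contractible, then $A\to *$ is a trivial fibration.
\item Every zigzag of weak equivalences between $A$ and $A'$ determines a tight span
$A\leftarrow S\to A'$. For zigzags of a fixed shape, this construction is functorial and
multiplicative.
\item Let $P$ be a cofibrant $A_\infty$-operad in $\V$. Given a zigzag of weak equivalences of
$P$-categories which are the identity on objects, the tight spans associated with the hom-objects form
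a span of $P$-categories. This construction is again functorial and multiplicative.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Definition \ref{defn:tight}(1) to the span $R(*)=*$.

For (2), a weak equivalence $A\to A'$ gives the span $A\leftarrow A\times_{A'}RA'\to A'$. Each of the
maps required to be a trivial fibration is a pullback of a map of the same kind for $RA'$, so this
span is tight. The reverse of a tight span is tight.

The composite $S\times_{A'}S'$ of tight spans $A\leftarrow S\to A'\leftarrow S'\to A''$ is also tight.
Condition (1) follows by applying it first to one of the two spans and then to the other. For
condition (2), note that $A'$ is contractible. The map $S\times_{A'}S'\to A\times A'\times A''$ is a
pullback of the trivial fibration $S\times S'\to A\times A'\times A'\times A''$, and the projection to
$A\times A''$ is a trivial fibration by part (1) of the lemma. A zigzag therefore gives a tight span.

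For (3), the map of operads $RP\to P\times P$ is a trivial fibration in each arity. Lift the diagonal
to $r:P\to RP$. For a $P$-category $A$ we then have a span of $P$-categories
$A\leftarrow r^*RA\to A$. The remaining steps in (2) are fibre products, and these are formed on
hom-objects.
\end{proof}

\subsection{The inductive step}

\begin{definition}
A \emph{comparison} between an enriching category $\V$ and an admissible model category $\M$ consists
of
\begin{enumerate}
\item multiplicative functors $F:\V\to\M$ and $G:\M\to\V$ which preserve weak equivalences, where $F$
takes fibrant values,
\item a natural weak equivalence $\eta:\id_\M\to FG$,
\item a zigzag of natural weak equivalences between $\id_\V$ and $GF$, all of whose terms are
multiplicative functors.
\end{enumerate}
\end{definition}

Given a comparison, $F$ and $G$ induce inverse equivalences between the $\infty$-categorical
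localizations of $\V$ and $\M$.

\begin{theorem}\label{thm:step}
Suppose that $\V$ has a path functor and a comparison with $\M$. Let $P$ be a cofibrant
$A_\infty$-operad in $\V$. Then $\Cat_P(\V)$ has a path functor and a comparison $(F^+,G^+)$ with
$\PC(\M)$. Moreover, $\Ob F^+A=\Ob A$, and there are natural weak equivalences
$F^+A(x,y)\to F(A(x,y))$.
\end{theorem}
\begin{proof}
\emph{The functors.} Apply the small object argument to the map from the initial reduced operad in
$\M$ to $FP$. This gives a map of operads $q:Q\to FP$ which is a trivial fibration in each arity. At
each $a$ the construction adjoins free generators. Since each $FP(k)$ is fibrant and contractible, $Q$
is resolving. By Lemma \ref{lem:tight}(1), each $GQ(k)\to *$ is a trivial fibration, so there is a map
of operads $p:P\to GQ$. Put
\[
\psi=Fp\circ q:Q\lra FGQ.
\]

Let $H$ be the rigidification for $Q$. Let $D[k]$ be the linear $Q$-subcategory of
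$\psi^*FG(H\Delta^k)$ which has the same hom-objects from $i$ to $j$ for $i\le j$. By
\eqref{eq:Hsimplex} these are fibrant and contractible, so $D$ is a frame. Choose a cellular frame $C$
with a map $C\to D$, and let $N$ be the associated nerve. We define multiplicative functors
\[
F^+=N\circ q^*F:\Cat_P(\V)\lra\PC(\M),\qquad G^+=p^*G\circ H:\PC(\M)\lra\Cat_P(\V).
\]
By Proposition \ref{prop:N}, $F^+A$ is a fibrant Segal category with the stated objects and
hom-objects. Furthermore, $hF^+A$ is the image of $hA$ under the equivalence $\Ho\V\simeq\Ho\M$. Hence
$F^+$ preserves and reflects weak equivalences.

\smallskip
\emph{The unit.} We have $F^+G^+X=N(\psi^*FGHX)$. Applying $FG$ to \eqref{eq:family} gives an
$FG(X(x_0,\dots,x_k))$-family of $Q$-functors $D[k]\to\psi^*FGHX$. Restricting along $\eta$ and along
$C[k]\to D[k]$, we obtain maps
\[
X(x_0,\dots,x_k)\lra[C[k],\psi^*FGHX]_{x_0,\dots,x_k}.
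\]
They are compatible with the simplicial operators, and so define a natural map $\eta^+:X\to F^+G^+X$
which is the identity on objects.

Suppose that $X$ is a Segal category. The composite of $\eta^+$ on $X(x,y)$ with evaluation at a point
of $C[1](0,1)$ is
\[
X(x,y)\lra FG(X(x,y))\times FG(W(\Delta^1))\lra FG(HX(x,y)),
\]
where the first map is given by $\eta$ and by a point of the contractible second factor. By
Propositions \ref{prop:H}(2) and \ref{prop:N}, $\eta^+$ is a weak equivalence on hom-objects, and hence
a weak equivalence.

For arbitrary $X$, take $X\to X'$ as in Proposition \ref{prop:H}(3). Both $X\to X'$ and
$F^+G^+X\to F^+G^+X'$ are weak equivalences, so $\eta^+$ is a weak equivalence at $X$ as well. It
follows that $F^+G^+$ preserves weak equivalences. Since $F^+$ reflects them, $G^+$ preserves them.

\smallskip
\emph{The zigzag.} Apply Lemma \ref{lem:tight}(2) to the zigzag between $\id_\V$ and $GF$. We obtain a
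multiplicative functor $S$ and a natural tight span $\id_\V\leftarrow S\to GF$. In particular, the map
of operads $SP\to P\times GFP$ is a trivial fibration in each arity. Lift $(\id,Gq\circ p)$ to
$s:P\to SP$. For a $P$-category $A$, this and Proposition \ref{prop:K} give natural weak equivalences
\begin{equation}\label{eq:zigzag}
A\lla s^*SA\lra p^*G(q^*FA)\lla p^*G\,K(q^*FA)\lra p^*G\,HN(q^*FA)=G^+F^+A.
\end{equation}
All terms are multiplicative in $A$, and all maps are the identity on objects. This completes the
comparison.

\smallskip
\emph{The path functor.} Choose a factorization $*\amalg *\to J\to *$ in $\PC(\M)$ into a cofibration
and a weak equivalence. Since $F^+A$ is fibrant, the two projections $(F^+A)^J\to F^+A$ are weak
equivalences. The $P$-category $EA=G^+((F^+A)^J)$ has the set of objects $\Hom(J,F^+A)$, which comes
with two maps $d_0,d_1$ to $\Ob A$.

Write $d_i^*A$ for the $P$-category with objects $\Hom(J,F^+A)$ and hom-objects $A(d_it,d_it')$, and
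likewise for the other terms of \eqref{eq:zigzag}. Pulling back \eqref{eq:zigzag} along $d_0$ and
$d_1$, and inserting the span
\[
d_0^*G^+F^+A\lla EA\lra d_1^*G^+F^+A,
\]
we obtain a zigzag of weak equivalences between $d_0^*A$ and $d_1^*A$. Its maps are the identity on
objects, and its terms are multiplicative in $A$. By Lemma \ref{lem:tight}(3) we get a multiplicative
functor $R^+$ and a natural span $A\leftarrow R^+A\to A$. It is given by $d_0$ and $d_1$ on objects, and
by tight spans on hom-objects.

It remains to show that this span is tight. On hom-objects, each requirement of Definition
\ref{defn:tight} follows from the same requirement in $\V$. So we only need to check surjectivity on
objects. Let $f:B\to A$ be a weak equivalence. Then $F^+f$ is a weak equivalence between fibrant
objects, and induces a bijection on homotopy classes of maps from $*$. Every object of $A$ is therefore
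joined to an object of the form $f(b)$ by a map $J\to F^+A$, in either direction. This proves condition
(1); the case $f=\id$ shows that both legs are trivial fibrations. If $A$ is contractible, then
$F^+A\to *$ is a trivial fibration, so any two objects are joined by a map from $J$. This proves
condition (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{introthm:1}]
For $\V_0=\Kan$, let $\M_0$ carry the Kan--Quillen model structure. Take for $F$ the inclusion and
$G=\Ex^\infty$; the map $\id\to\Ex^\infty$ provides both $\eta$ and the zigzag. For $\V_0=\Set$, let
$\M_0$ be the model for sets. Take for $F$ the inclusion of discrete simplicial sets and $G=\pi_0$, so
that $GF=\id$. In both cases $\V_0$ has a path functor. By Theorem \ref{thm:step} and induction, every
$\V_n$ has a path functor and a comparison with $\M_n$. The claim now follows from Theorem
\ref{thm:haugseng}.
\end{proof}

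\begin{remark}
By Theorem \ref{introthm:1}, the morphisms $*\to A$ in $\Ho\V_n$ are the equivalence classes of objects
of $A$. The category underlying $hA$ is thus the ordinary homotopy category of $A$. Our weak
equivalences therefore have the expected recursive description: they are the functors which are
essentially surjective and weak equivalences on hom-objects.
\end{remark}

Call every object of $\V_0$ a \emph{groupoid}. Call $A\in\V_{n+1}$ a groupoid if its hom-objects are
groupoids and its homotopy category is a groupoid.

\begin{corollary}
The groupoids span a full subcategory of the localization of $\V_n$ which is equivalent to the
$\infty$-category of $n$-types if $\V_0=\Set$, and to that of all spaces if $\V_0=\Kan$.
\end{corollary}
\begin{proof}
The nerve preserves homotopy categories and hom-objects. By induction, it matches groupoids with
iterated Segal categories all of whose cells are invertible. These form the stated
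$\infty$-categories \cite[\S6]{GH}.
\end{proof}

\subsection{Strict bases and presheaves}

Let $(F,G)$ be the comparison between $\V=\V_n$ and $\M=\M_n$. Write $\Cat(\V)$ for the category of
strictly $\V$-enriched categories, that is, for $\Cat_P(\V)$ with $P$ terminal. We call
$\CC\in\Cat(\V)$ \emph{cofibrant} if every trivial fibration onto $\CC$ which is bijective on objects
has a section. Cofibrant replacements exist by the small object argument.

A \emph{presheaf} $X$ on $\CC$ consists of objects $X(c)\in\V$ and strictly associative and unital
action maps
\[
\CC(c,c')\times X(c')\lra X(c).
\]
Weak equivalences of presheaves are defined objectwise. For $\M$-enriched categories, the analogous
presheaves are the enriched functors to $\M$.

\begin{proof}[Proof of Theorem \ref{introthm:3}]
All functors in a comparison are multiplicative, so they can be applied to the hom-objects of strictly
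enriched categories. Hence $\Cat(\V)$ and $\Cat(\M)$ have equivalent localizations, and the first claim
follows from Theorem \ref{thm:haugseng}.

Let $\CC$ be cofibrant. We show that $F$ induces an equivalence from the localization of the category
of presheaves on $\CC$ to that of $\Fun_\M((F\CC)^\op,\M)$. Let $\id\leftarrow S\to GF$ be the tight
span given by Lemma \ref{lem:tight}(2). Choose a section $s$ of $S\CC\to\CC$, and let $p$ be the
composite $\CC\to S\CC\to GF\CC$. The functor $p^*G$ takes presheaves on $F\CC$ to presheaves on $\CC$,
and we have natural weak equivalences
\[
X\lla s^*SX\lra p^*GFX.
\]
Thus $p^*G$ is left inverse to $F$ on localizations.

The other composite is $(Fp)^*\circ FG$. Both $Fp$ and $\eta$ are weak equivalences $F\CC\to FGF\CC$ of
$\M$-enriched categories. Restriction along either of them is a right Quillen equivalence for the
projective model structures \cite[\S2]{GM}. Since $\eta$ gives a natural weak equivalence
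$\id\to\eta^*\circ FG$, the functor $FG$ induces an equivalence of localizations. So does
$(Fp)^*\circ FG$, and therefore so does $F$.
\end{proof}

\subsection{Comparison with other operadic theories}\label{sec:trimble}

The theories of Definition \ref{defn:cofibrant} map to all other contractible theories of the same
kind.

\begin{proposition}
Let $\V'_0=\V_0$ and $\V'_{n+1}=\Cat_{P'_n}(\V'_n)$, where each $P'_n$ is a reduced operad such that
the maps $P'_n(k)\to *$ are trivial fibrations. There are multiplicative functors $U_n:\V'_n\to\V_n$
which leave the underlying cells unchanged.
\end{proposition}
\begin{proof}
Put $U_0=\id$. Being a trivial fibration depends only on the underlying cells. Given $U_n$, each
$U_nP'_n(k)\to *$ is therefore a trivial fibration. So there is a map of operads $r:P_n\to U_nP'_n$,
and we put $U_{n+1}=r^*U_n$.
\end{proof}

In Trimble's definition \cite{Leinster}, $P'_n(k)$ is the fundamental $n$-groupoid of the space of
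endpoint-preserving maps $[0,1]\to[0,k]$. These spaces are contractible, as are their iterated path
spaces, and the one for $k=0$ is a point. The proposition therefore applies. Composing $U_n$ with the
nerve of Theorem \ref{introthm:1} assigns an iterated Segal category to each of Trimble's
$n$-categories. Whether $U_n$ induces an equivalence of localizations in this case remains open.

\end{document}
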